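\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\wdiv}{Div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{$T$-Codes Meeting the Goppa Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
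Ilten and S\"u\ss{} introduced $T$-codes, which are evaluation codes on varieties with a torus action of codimension one. Their estimate for the minimum distance falls short of the Goppa bound of the base curve by a factor that grows with the underlying polytope. We prove an estimate in every dimension and characteristic which contains their bound for surfaces, and we show that this factor can be removed altogether. Over every non-prime field and in every dimension, $T$-codes on smooth toric bundles attain the Tsfasman--Vl\u{a}du\c{t}--Zink bound, or its analogue for non-square fields. For $q\geq 16$ and polytopes of size up to about $q/4$, the Goppa bound is met over every curve of large genus. Furthermore, $T$-codes attain the Gilbert--Varshamov bound for all $q\geq 3$, and we determine how fast the dimension of the variety may grow in a good family.
\end{abstract}

\section{Introduction}
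A divisor of degree $b$ on a curve of genus $g$ with $l$ rational points gives a code with $k\geq b+1-g$ and $d\geq l-b$. These estimates of Goppa lead to codes above the Gilbert--Varshamov bound \cite{TVZ82}. For varieties of higher dimension, the known general estimates lose much more.

In \cite{IS08}, Ilten and S\"u\ss{} studied codes on varieties of dimension $m+1$ with an action of an $m$-dimensional torus. Such a \emph{$T$-code} has length $n=l(q-1)^m$ and depends on three pieces of data:
\begin{itemize}
\item a curve $Y$ of genus $g$ over $\FF_q$;
\item a set $\CP$ of $l$ rational points of $Y$;
\item a divisorial polytope $h^*:\Box\to\wdiv_\QQ Y$ on a lattice polytope $\Box\subset\QQ^m$.
\end{itemize}
Their main estimate \cite[\S4.4]{IS08} concerns $m=1$ and reads
\begin{equation}\label{eq:IS}
d\geq\min_{0\leq\lambda\leq\lambda_0}(l-\lambda)\bigl(q-1-\nu(\lambda)\bigr).
\end{equation}
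Here $\lambda_0$ is the largest value of $\deg\lfloor h^*(u)\rfloor$ at a lattice point, and $\nu(\lambda)$ is the diameter of the set of lattice points where this degree is at least $\lambda$. For $m>1$ they give a recursive estimate, assuming Kodaira vanishing.

The term $\nu(\lambda)$ is costly. For long codes over large fields, \eqref{eq:IS} certifies relative distance $1/2$ only up to a rate of about $0.153$, whereas curves give rates close to $1/2$. Suppose that all $\lfloor h^*(u)\rfloor$ have degree $b$. The best estimate one can then hope for is
\begin{equation}\label{eq:goppa}
k\geq\#(\Box\cap\ZZ^m)\cdot(b+1-g),\qquad d\geq(q-1)^m(l-b),
\end{equation}
in which the distance does not depend on $\Box$ at all. We call \eqref{eq:goppa} the \emph{Goppa bound}. Our results are the following.
\begin{enumerate}
\item Theorem \ref{thm:bound} bounds $d$ from below for all $m$, with no vanishing hypothesis. It has \eqref{eq:IS} as a special case.
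\item For every non-prime $q$ and every $m$, there are arbitrarily long $T$-codes on smooth $(\PP^1)^m$-bundles which satisfy \eqref{eq:goppa} with $\Box=[0,q-2]^m$ and have
$$k/n+d/n\geq 1-\gamma_q$$
(theorem \ref{thm:tvz}). Here $\gamma_q=1/(\sqrt q-1)$ if $q$ is a square. Otherwise $\gamma_q$ is the constant of \cite{BBGS15}, see \eqref{eq:gamma}.
\item For every $q\geq16$, prime or not, \eqref{eq:goppa} is met over \emph{every} curve of large genus and for every $\Box$ whose toric code has relative distance at least $3/4$ (theorem \ref{thm:every} and corollary \ref{cor:every}).
\item For every $q\geq3$, $T$-codes attain the Gilbert--Varshamov bound as long as $m=o(l)$. Good families exist with $m$ proportional to $l$, and none exist with $m/l\to\infty$ (theorem \ref{thm:gv} and proposition \ref{prop:dim}).
\end{enumerate}

Codes on ruled surfaces were first treated in \cite{Han01,Lom03}, and \cite[\S5.1]{IS08} showed that they can improve on product codes. The search for asymptotically good codes on surfaces was proposed in \cite{CLP20}. The closest earlier result is due to Blache and Hallouin \cite{BH25}, who construct good families on ruled surfaces that are asymptotically better than product codes. Good families on Siegel modular varieties appear in \cite{Mae26}. We know of no earlier codes on ruled surfaces or toric bundles which were shown to reach the Tsfasman--Vl\u{a}du\c{t}--Zink bound. The estimates for toric codes by Minkowski length, see \cite{MSS21}, address a different regime, in which the polytope is fixed and $q$ is large.

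Two limitations should be stated. First, our codes match codes on curves and do not beat them; by lemma \ref{lem:upper} this cannot be avoided. Second, we do not know whether \eqref{eq:goppa} can be met for the whole cube $[0,q-2]^m$ over every curve of large genus.

Section \ref{sec:tcodes} recalls $T$-codes and shows that their constituents can be prescribed. Section \ref{sec:curves} contains the results on curves that we need. The estimates are proved in section \ref{sec:param}. In section \ref{sec:examples} we compare them with \eqref{eq:IS}, give explicit codes on rational $T$-varieties, and treat evaluation at all rational points of a ruled surface.

\section{$T$-Codes and their Constituents}\label{sec:tcodes}
\subsection{Construction}
Throughout, $q\geq3$ is a power of the prime $p$. Curves are smooth, projective and geometrically connected over $\FF_q$. Divisors are combinations of closed points of arbitrary degree. We keep the notation $Y,g,\CP,l$ from the introduction, with $l\geq 1$, and let $K$ be the function field of $Y$. Put
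$$M=\ZZ^m,\qquad \TT=(\FF_q^*)^m,\qquad N=(q-1)^m,\qquad a=\#(\Box\cap M).$$

\begin{defn}[\cite{IS08}]
A \emph{divisorial polytope} on a lattice polytope $\Box$ is a finite sum $h^*=\sum_Q h_Q^*\,Q$ with concave piecewise affine coefficients $h^*_Q:\Box\to\QQ$, subject to two conditions. The convex hull of the graph of each $h_Q^*$ is a lattice polytope. At each vertex $u$ of $\Box$, either $\deg h^*(u)>0$ or a multiple of $h^*(u)$ is principal.
\end{defn}

We always assume that $h_P^*=0$ for $P\in\CP$ and that $\Box\subset[0,q-2]^m$. The first assumption is a normalization. Indeed, integral affine coefficients at $\CP$ are removed by adding $u\mapsto\divisor(\phi_0\phi_1^{u_1}\cdots\phi_m^{u_m})$ for suitable $\phi_i\in K^*$, and this gives an equivalent code. For $m=1$, the second assumption holds after a translation whenever the right side of \eqref{eq:IS} is positive.

Write $G_u=\lfloor h^*(u)\rfloor$. The $T$-code $\CC(Y,h^*,\CP)$ consists of the values on $\CP\times\TT$ of the \emph{sections}
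$$s=\sum_{u\in\Box\cap M}s_u\chi^u,\qquad s_u\in L(G_u).$$
Its length is $n=lN$; its dimension and minimum distance are denoted by $k$ and $d$. Let $C_u\subset\FF_q^{\CP}$ be the AG code obtained by evaluating $L(G_u)$. We call the $C_u$ the \emph{constituents}.

\begin{lem}\label{lem:upper}
We have $k=\sum_u\dim C_u$, and $d\leq N\cdot d(C_u)$ whenever $C_u\neq0$. In particular, if $g\leq\deg G_u=b<l$, then $d\leq N(l-b+g)$. If $G_u$ is linearly equivalent to a sum of $b<l$ distinct points of $\CP$, then $d\leq N(l-b)$.
\end{lem}
\begin{proof}
The characters $\chi^u$ are linearly independent on $\TT$ and vanish nowhere. This gives the first statement. The second follows from Riemann--Roch and the Singleton bound. In the last case, $C_u$ has a word of weight $l-b$.
\end{proof}

Thus a constituent of largest dimension has rate and relative distance at least those of the $T$-code.

\subsection{Prescribing the Constituents}
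Two divisors prime to $\CP$ lie in the same \emph{ray class} if they differ by $\divisor\phi$, where $\phi(P)=1$ for all $P\in\CP$. The AG code of a divisor depends only on its ray class. Every degree contains the same finite number of ray classes. We use Dirichlet's theorem for function fields \cite[Ch.~9]{Ros02}: the number of closed points in a ray class of degree $e$ tends to infinity with $e$, uniformly in the class.

\begin{lem}\label{lem:realize}
Let ray classes $A_u$ of degree zero be given for $u\in\Box\cap M$. There is a function $h^*:\Box\to\wdiv_\QQ Y$ with $\lfloor h^*(u)\rfloor\in A_u$ for all these $u$, such that $h^*+G$ is a divisorial polytope vanishing at $\CP$ for every divisor $G$ of positive degree prime to $\CP$.
\end{lem}
\begin{proof}
Take a divisor $B$ of large degree prime to $\CP$, and pairwise distinct closed points $Q_u$ in the ray classes $A_u+B$. Let $\Lambda_u:\Box\to[0,1]$ describe the upper boundary of the pyramid with base $\Box\times\{0\}$ and apex $(u,1)$. This function equals $1$ only at $u$, and it vanishes at every vertex of $\Box$ other than $u$. Set $h^*=-B+\sum_u\Lambda_uQ_u$. Then $\lfloor h^*(u)\rfloor=Q_u-B$, and at a vertex $u$ we have $h^*(u)=Q_u-B$, which has degree zero.
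\end{proof}

\section{Divisors and Coverings of Curves}\label{sec:curves}
\subsection{Random Ray Classes}
Averaging over divisor classes is a known method for AG codes, see for example \cite{Xin05}. We need a version which controls the values of a function as well as its zeros. Put $J=2(2g+l+4)$.

\begin{lem}\label{lem:ray}
Let $0\leq b\leq g+l$ and $c\in\FF_q^{\CP}$, and let $G$ be a uniformly random ray class of degree $b$. The probability that some non-zero $f\in L(G)$ takes the values $c$ on $\CP$ is at most $Jq^{b+1-g-l}$.
\end{lem}
\begin{proof}
Consider pairs $(G,f)$, where $G$ is a divisor of degree $b$ prime to $\CP$ and $0\neq f\in L(G)$ has values $c$. Identify $(G,f)$ with $(G-\divisor\phi,\phi f)$ whenever $\phi=1$ on $\CP$, and let $\mathcal E_b$ be the set of classes of pairs. If each degree has $h_\CP$ ray classes, then $\#\mathcal E_b/h_\CP$ is the expected number of functions $f$.

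Let $j=J/2$, and let $B_j$ be the number of closed points of degree $j$. By \cite[Cor.~5.2.10]{Sti09} we have $|jB_j-q^j|<(2+7g)q^{j/2}$. Since $q^{j/2}\geq3^{g+2}\geq4+14g$, this gives $B_j\geq q^j/J$.

For $Q$ of degree $j$, send $(Q,[G,f])$ to $[G+Q,f]\in\mathcal E_{b+j}$. This map is injective: as $b<j$, the point $Q$ is the only one of degree $j$ in the effective divisor $\divisor f+G+Q$. Finally $b+j\geq2g-1+l$. By Riemann--Roch, every divisor of degree $b+j$ therefore has exactly $q^{b+j+1-g-l}$ sections with values $c$. Hence $B_j\cdot\#\mathcal E_b\leq h_\CP\, q^{b+j+1-g-l}$.
\end{proof}

\subsection{Split Abelian Coverings}
Suppose that $q$ is not prime. If $q$ is a square, put $q_0=\sqrt q$ and $\alpha=\beta=1$. If $q=p^{2\alpha+1}$, put $q_0=p$ and $\beta=\alpha+1$. In both cases $\gcd(\alpha,\beta)=1$, and $q=q_1q_2$ with $q_1=q_0^\alpha$ and $q_2=q_0^\beta$. Define
\begin{equation}\label{eq:gamma}
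\gamma_q=\frac12\Bigl(\frac1{q_1-1}+\frac1{q_2-1}\Bigr).
\end{equation}

\begin{prop}\label{prop:covers}
Let $H$ be a finite abelian group of order prime to $p$. There are pairs $(Y,\CP)$ with $l$ arbitrarily large and $g-1\leq\gamma_q\,l$, together with \'etale Galois coverings of curves $Y'\to Y$ with group $H$ in which every point of $\CP$ splits completely.
\end{prop}

We use the Drinfeld modules behind the towers of \cite{BBGS15}. Their torsion fields, including ramification and Galois groups, were studied by Gekeler \cite{Gek19}, and the series $E$ below is a case of the Tate uniformization of \cite{Dri74}. We prove directly what is needed.

\begin{proof}
Let $\epsilon$ be the exponent of $H$ and let $\bA=\FF_{q_0}[t]$. Choose monic irreducible $\fp_1,\fp_2,\ldots\in\bA$ of distinct degrees greater than one, such that the field $\bA/\fp_i$ contains an element of order $\epsilon^2$ and is generated over $\FF_{q_0}$ by $t^\beta$. The minimal polynomial of a generator of $\FF_{q_0^j}^*$ will do if $\epsilon^2\mid q_0^j-1$ and $(q_0^j-1)/\beta>q_0^{j/2}$. Put $\fn=\fp_1\cdots\fp_s$. The minimal polynomials of $t^\beta$ modulo the $\fp_i$ have distinct degrees, so $t^\beta$ also generates the algebra $\bA/\fn$.

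Let $t$ act on a separable closure of $\FF_q(z)$ by
$$\varphi(x)=x^q+zx^{q_1},$$
and let $V$ be the kernel of $\fn(\varphi)$. Then $V=\bigoplus V_i$, where $V_i$ is a vector space of dimension $\alpha+\beta$ over $\bA/\fp_i$. The Galois group acts $\bA$-linearly. Let $K_s/\FF_q(z)$ be the Galois extension cut out by the resulting homomorphism to $\prod_{i\leq s}\mathrm{PGL}(V_i)$.

\emph{The finite places.} The polynomial $\fn(\varphi)(x)$ is monic over $\FF_q[z]$ with derivative $\fn(0)\neq0$. Hence $K_s$ is unramified away from $z=\infty$. At $z=0$ we have $\varphi(x)\equiv x^q$, so Frobenius acts on $V$ as the scalar $t$. Thus $z=0$ splits completely in $K_s$. In particular, $K_s$ has constant field $\FF_q$.

\emph{The place at infinity.} Let $F_0=\overline{\FF}_q((1/z))$, $e=(q_1-1)(q_2-1)$ and $F=F_0(z^{-1/e})$, and let $v$ be the normalized valuation of $F$. Put $\pi=z^{-1/(q_1-1)}$. Set $a_0=1$, and for $i\geq 1$ let $a_i\in\pi\overline{\FF}_q[[\pi]]$ be the solution of $a_i-a_i^{q_1}=\pi^{q-1}a_{i-1}^q$. Then $v(a_i)=(q_2-1)(q^i-1)$. Therefore
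$$E(y)=\pi\sum_{i\geq0}a_iy^{q_2^i}$$
is an entire $\FF_{q_2}$-linear function. Comparing coefficients gives $E\circ\sigma=\varphi\circ E$, where $\sigma(y)=y^{q_1}$.

The Newton polygon of $E$ has slope $(q-1)q_1^i$ between $q_2^i$ and $q_2^{i+1}$, and all zeros of $E$ are simple. The zeros belonging to the first slope form a set $\FF_{q_2}^*\omega$ with $v(\omega)=-(q-1)$. Their product $\pm\omega^{q_2-1}$ lies in $\overline{\FF}_q((\pi))$, so $\omega\in F$. The elements $\sigma^i(\omega)$ are zeros with distinct valuations, and counting zeros slope by slope gives $\ker E=\bigoplus_{i\geq0}\FF_{q_2}\sigma^i(\omega)$. Let $c_1,\ldots,c_\beta$ be a basis of $\FF_{q_2}$ over $\FF_{q_0}$. With $t$ acting by $\sigma$, the module $\ker E$ is thus free over $\bA$ with basis $c_j\omega$.

Choose a positive multiple $r$ of $\beta$ such that $t^r-1=\fn\fn'$ for some $\fn'\in\bA$, and put $q'=q_1^r$. The field $\FF_{q'}$ contains $\FF_{q_2}$ and $B:=\ker\fn(\sigma)$. Let $y_0^{q'}-y_0=\omega$ and $y_j=\fn'(\sigma)(c_jy_0)$, so that $\fn(\sigma)y_j=c_j\omega$. Consider the $\bA$-linear map
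\begin{equation}\label{eq:tate}
B\oplus(\bA/\fn)^\beta\to V,\qquad (x,(b_j))\mapsto E\Bigl(x+\sum_j b_j(\sigma)y_j\Bigr).
\end{equation}
If the argument of $E$ lies in $\ker E$, then applying $\fn(\sigma)$ shows that $\fn$ divides every $b_j$, and then $x\in B\cap\ker E=0$. So \eqref{eq:tate} is injective, and by cardinality it is bijective. In particular $V\subset F(y_0)$.

As $p\nmid q-1$, the extension $F(y_0)/F$ is totally ramified of degree $q'$. Its automorphisms are $y_0\mapsto y_0+\xi$ with $\xi\in\FF_{q'}$. Its subextensions of degree $p$ have equations $x^p-x=c\omega$ with $c\in\FF_{q'}^*$, and hence conductor exponent $q$. By the conductor-discriminant formula, $F(y_0)/F_0$ has different exponent
$$(q'-1)q+q'(e-1)<q'e\,(2+2\gamma_q).$$
The ratio of different exponent to ramification index does not increase on passing to a subextension. By the Hurwitz formula, every field $K$ between $\FF_q(z)$ and $K_s$ therefore satisfies
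\begin{equation}\label{eq:genus}
g(K)-1\leq\gamma_q\,[K:\FF_q(z)].
\end{equation}

\emph{Wild inertia.} The automorphism given by $\xi$ fixes $E(B)$ pointwise and adds $E(\fn'(\sigma)(c_j\xi))$ to $E(y_j)$. We claim that
$$\FF_{q'}\to B^\beta,\qquad\xi\mapsto\bigl(\fn'(\sigma)(c_j\xi)\bigr)_j$$
is onto. By cardinality, $\fn'(\sigma)$ maps $\FF_{q'}$ onto $B$. It also kills the image of $\fn(\sigma)$. A non-zero $\FF_{q_0}$-linear form on $B$ therefore pulls back to $\xi\mapsto\mathrm{Tr}(\mu\xi)$ with $0\neq\mu\in B^*:=\ker\fn(\sigma^{-1})$. A linear form on $B^\beta$ vanishing on the image of our map thus yields a relation $\sum c_j\mu_j=0$ with $\mu_j\in B^*$. So it suffices to show that the multiplication map $\FF_{q_2}\otimes_{\FF_{q_0}}B^*\to\FF_{q'}$ has trivial kernel $Z$.

Now $Z$ is an $\FF_{q_2}$-subspace stable under $\sigma^{-1}\otimes\sigma^{-1}$, and hence under $1\otimes\sigma^{-\beta}$. Since $t^\beta$ generates $\bA/\fn$, it is stable under $1\otimes\sigma^{-1}$, and so under $\sigma^{-1}\otimes1$. As $\gcd(\alpha,\beta)=1$, the map $\sigma$ generates $\mathrm{Gal}(\FF_{q_2}/\FF_{q_0})$. By Galois descent, $Z$ is spanned by elements $1\otimes\mu$. Hence $Z=0$, and the claim follows.

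\emph{The Galois group.} Let $\Gamma\subset\prod\mathrm{GL}(V_i)$ be the image of the Galois group of $\overline{\FF}_q(z)$, and put $W_i=E(B)\cap V_i$, which has dimension $\alpha$. By the claim and \eqref{eq:tate}, $\Gamma$ contains every automorphism of $V_i$ that is trivial on $W_i$ and on $V_i/W_i$, extended by the identity on the other summands.

The space $W_i$ is not stable under $\Gamma$. Otherwise the product of its non-zero elements would be a non-zero polynomial in $\overline{\FF}_q[z]$, although each factor has valuation $v(\pi)>0$. Let $W_i'\neq W_i$ be a $\Gamma$-conjugate of $W_i$. Choose $x\in W_i\setminus W_i'$ and $x'\in W_i'\setminus W_i$. Choose linear forms $\psi,\psi'$ vanishing on $W_i,W_i'$ respectively, with $\psi(x')=\psi'(x)=1$. Then $\Gamma$ contains the transvections $1+c\,\psi(\cdot)x$ and $1+c\,\psi'(\cdot)x'$ for all $c\in\bA/\fp_i$. They generate $\mathrm{SL}_2(\bA/\fp_i)$, acting on $\langle x,x'\rangle$ and trivially on $\ker\psi\cap\ker\psi'$. For $c$ of order $\epsilon^2$, the order of $\mathrm{diag}(c,c^{-1})$ in $\mathrm{PGL}(V_i)$ is divisible by $\epsilon$. It follows that $\mathrm{Gal}(K_{s+j}/K_s)$ contains $(\ZZ/\epsilon)^j$ for all $s,j$, and that $[K_s:\FF_q(z)]\to\infty$.

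\emph{Conclusion.} The prime-to-$p$ part of the ramification index of $K_s$ at infinity divides $e$, so it is constant for large $s$. For such $s$, all inertia groups of $K_{s+j}/K_s$ are $p$-groups. Embed $H$ in $\mathrm{Gal}(K_{s+j}/K_s)$ for a suitable $j$. Let $Y'$ be the curve with function field $K_{s+j}$, let $Y=Y'/H$, and let $\CP$ be the fibre of $Y$ over $z=0$. Then $Y'\to Y$ is \'etale and split over $\CP$. Moreover $l=[K:\FF_q(z)]\geq[K_s:\FF_q(z)]$, and \eqref{eq:genus} gives $g-1\leq\gamma_ql$.
\end{proof}

\section{Parameters of $T$-Codes}\label{sec:param}
\subsection{General Lower Bound on Minimum Distance}
Following \cite{Han01}, the bound \eqref{eq:IS} is obtained by covering the points of evaluation with curves, namely the fibres over $\CP$. We cover them with irreducible curves that dominate $Y$.

\begin{defn}
A \emph{Kummer system} of rank $r$, where $0\leq r\leq m$, is a tuple $f=(f_1,\ldots,f_r)$ in $K^*$ with two properties. Each $f_i$ equals $1$ on $\CP$. No product $f^x=\prod f_i^{x_i}$ with $0\neq x\in\{0,\ldots,q-2\}^r$ is a $(q-1)$-th power in $K$.
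\end{defn}

The empty tuple is always a Kummer system. Write weights as $u=(x,y)\in\ZZ^r\times\ZZ^{m-r}$, and let $S$ be the set of $u\in\Box\cap M$ with $\deg G_u\geq0$. For $y$ in the projection of $S$, put
$$\mu_Q(y)=\max_{(x,y)\in S}\Bigl(\lfloor h_Q^*(x,y)\rfloor-\frac{\ord_Qf^x}{q-1}\Bigr),\qquad\lambda_f(y)=\sum_Q\mu_Q(y)\deg Q.$$
For a value $\lambda$ of $\lambda_f$, let $d_\lambda$ be the minimum distance of the code on $(\FF_q^*)^{m-r}$ spanned by the $\chi^y$ with $\lambda_f(y)\geq\lambda$. If $r=m$, then $d_\lambda=1$.

\begin{thm}\label{thm:bound}
Let $h^*$ be a divisorial polytope and $f$ a Kummer system of rank $r$ with $\lambda_f<l$. Then evaluation of sections is injective, and
$$d\geq(q-1)^r\min_\lambda\,(l-\lambda)\,d_\lambda,$$
where $\lambda$ runs over the values of $\lambda_f$.
\end{thm}
\begin{proof}
Let $K'=K(z_1,\ldots,z_r)$ with $z_i^{q-1}=f_i$. By Kummer theory, the monomials $z^x$ with $x\in\{0,\ldots,q-2\}^r$ form a basis of $K'$ over $K$. Since $f_i(P)=1$, each $P\in\CP$ splits into rational places $(P,t)$, $t\in(\FF_q^*)^r$, at which $z$ takes the value $t$.

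Let $s\neq0$ be a section. Among the $y$ for which some $s_{(x,y)}$ is non-zero, choose one with $\lambda=\lambda_f(y)$ minimal. Then $s'=\sum_xs_{(x,y)}z^x$ is a non-zero element of $K'$. At a place $Q'$ over $Q$ with ramification index $e$ we have $\ord_{Q'}s'\geq-e\,\mu_Q(y)$. Moreover $\mu_P(y)=0$ for $P\in\CP$. As $\divisor s'$ has degree zero, $s'$ vanishes at no more than $(q-1)^r\lambda$ of the places $(P,t)$.

At least $(q-1)^r(l-\lambda)$ places remain. At each of them, $s(P,t,\cdot)$ is a non-zero combination of characters $\chi^{y'}$ with $\lambda_f(y')\geq\lambda$, and so has weight at least $d_\lambda$.
\end{proof}

\begin{rem}
For $r=0$ we have $\lambda_f(u)=\deg G_u$, and the theorem is a form of the concatenation bound for quasi-abelian codes, cf.\ \cite{BGSS18}. If also $m=1$, then $d_\lambda\geq q-1-\nu(\lambda)$, and we recover \eqref{eq:IS}. The gain comes from $r>0$.
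\end{rem}

\subsection{The Goppa Bound on Toric Bundles}
\begin{thm}\label{thm:tvz}
Let $q$ be non-prime and $m\geq1$. There are pairs $(Y,\CP)$ with $l$ arbitrarily large and $g-1\leq\gamma_ql$, and divisors $A_1,\ldots,A_m$ of degree zero on $Y$, with the following property. For every lattice polytope $\Box\subset[0,q-2]^m$ and every divisor $G$ prime to $\CP$ of degree $0<b<l$, the $T$-code of
$$h^*(u)=G+u_1A_1+\cdots+u_mA_m$$
satisfies the Goppa bound \eqref{eq:goppa}. For $\Box=[0,q-2]^m$ we obtain
$$d/n\geq1-b/l,\qquad k/n\geq b/l-\gamma_q.$$
\end{thm}
\begin{proof}
Apply proposition \ref{prop:covers} to $H=(\ZZ/(q-1))^m$. By Kummer theory, the function field of $Y'$ is generated by $(q-1)$-th roots of functions $f_1,\ldots,f_m$ whose classes generate a copy of $H$ in $K^*/(K^*)^{q-1}$. The covering is \'etale, so $\divisor f_i=(q-1)A_i$ for divisors $A_i$. After multiplying $f_i$ by a $(q-1)$-th power, we may assume that $A_i$ is prime to $\CP$. Since each $P\in\CP$ splits, $f_i(P)$ is a $(q-1)$-th power in $\FF_q^*$, that is, $f_i(P)=1$.

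Thus $f$ is a Kummer system of rank $m$. The number $\mu_Q$ is the coefficient of $Q$ in $G$, so $\lambda_f=b$. Now \eqref{eq:goppa} follows from theorem \ref{thm:bound} and Riemann--Roch.
\end{proof}

\begin{rem}
For the cube, the $T$-variety is the fibre product over $Y$ of the ruled surfaces $\PP(\CO\oplus\CO(A_i))$. For $m=1$ it is therefore one of the surfaces of \cite[\S5.1]{IS08}. In this case \eqref{eq:IS} gives $d\geq l-b$, which theorem \ref{thm:tvz} improves by the factor $q-1$. The line $k/n+d/n=1-\gamma_q$ lies above the Gilbert--Varshamov bound on an interval for all non-prime $q\geq49$ other than $125$ \cite{BBGS14}. For the cube, the code coincides with the AG code of the pullback of $G$ to $Y'$. Optimal AG codes with other group actions were constructed in \cite{Sti06}.
\end{rem}

\subsection{The Goppa Bound over an Arbitrary Curve}
A given curve need not have coverings as in proposition \ref{prop:covers}. We replace them by a counting argument, which is applied to sections after their common zeros on $\CP$ have been divided out.

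The \emph{toric code} of $\Box$ is the span of the $\chi^u$, $u\in\Box\cap M$, as functions on $\TT$. Fix $0<\theta\leq1$ such that either $\theta=1$ or this code has relative distance at least $1-\theta/2$. Put
$$\eta=\frac{q^\theta-1}{\theta q}.$$
For $W\subset\Box\cap M$, let $V_W$ be the span of the $\chi^u$ with $u\in W$. For $v\in V_W$, let $\zeta(v)$ be the fraction of $\TT$ on which $v$ vanishes.

\begin{lem}\label{lem:moment}
If $w=\#W\geq 1$, then $\displaystyle\sum_{0\neq v\in V_W}q^{w\zeta(v)}\leq q^we^{\eta w}$.
\end{lem}
\begin{proof}
Define the rank of a set $F\subset\TT$ as the dimension of $V_W|_F$. The rank is subadditive and invariant under translation. We first show that
\begin{equation}\label{eq:flat}
\#F/N\leq\theta r/w\qquad\text{if $F$ has rank }r<w.
\end{equation}
If $r=0$, then $F$ is empty, so let $r\geq1$. Suppose that $\theta=1$. Take a set $I$ of $w$ points of rank $w$. Every translate of $I$ meets $F$ in at most $r$ points, and averaging over translates gives \eqref{eq:flat}.

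Suppose that $\theta<1$, and put $j=\lfloor(w-1)/r\rfloor\geq1$. A union of $j$ translates of $F$ has rank less than $w$, so some $v\neq0$ vanishes on it. Averaging over independent translates gives $1-(1-\#F/N)^j\leq\theta/2$. On the other hand, for $x_0=\theta/(j+1)$ we have
$$1-(1-x_0)^j\geq jx_0\Bigl(1-\frac{(j-1)x_0}2\Bigr)\geq\frac\theta2\cdot\frac{j(j+3)}{(j+1)^2}\geq\frac\theta2.$$
Hence $\#F/N\leq x_0$. Since $(j+1)r\geq w$, this proves \eqref{eq:flat}.

For $v\neq0$ put $x(v)=w\zeta(v)/\theta$, and let $0\leq r\leq\lceil x(v)\rceil$. We count sequences of $r$ zeros of $v$ which have rank $r$. Suppose that $i<r$ points have been chosen. Then $i<w$, because $v$ vanishes on them. The points of $\TT$ which do not raise the rank form a set of rank $i$. By \eqref{eq:flat}, at least $(N\theta/w)(x(v)-i)$ choices remain for the next point. So there are at least $(N\theta/w)^r\,r!\binom{x(v)}r$ such sequences.

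There are at most $N^r$ sequences of length and rank $r$, and each is killed by $q^{w-r}$ elements of $V_W$. Therefore
$$\sum_{v\neq0,\ \lceil x(v)\rceil\geq r}\binom{x(v)}r\leq\frac{q^w}{r!}\Bigl(\frac w{\theta q}\Bigr)^r.$$
For real $x\geq0$ and $y\geq1$, Taylor's formula gives $y^x\leq\sum_{r=0}^{\lceil x\rceil}\binom xr(y-1)^r$, since $\binom x{\lceil x\rceil+1}\leq0$. Taking $y=q^\theta$ and $x=x(v)$ and summing over $v$ proves the lemma.
\end{proof}

\begin{thm}\label{thm:every}
Let $Y$, $\CP$ and $\Box$ satisfy
\begin{equation}\label{eq:cond}
g\ln\frac q{\sqrt q+1}\geq\eta\,l+\ln\bigl(aqJ\sqrt l\,\bigr).
\end{equation}
Then there is a function $h^*:\Box\to\wdiv_\QQ Y$, with $\deg\lfloor h^*(u)\rfloor=0$ for all $u\in\Box\cap M$, which has the following property. For every divisor $G$ prime to $\CP$ of degree $0<b<l$, the sum $h^*+G$ is a divisorial polytope whose $T$-code satisfies the Goppa bound \eqref{eq:goppa}.
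\end{thm}
\begin{proof}
Choose ray classes $A_u$ of degree zero independently and uniformly, and represent them by divisors. Fix a representative $D$, prime to $\CP$, of each ordinary divisor class of degree $0,\ldots,l-1$. By Weil's bound on the class number, there are at most $l(\sqrt q+1)^{2g}$ of these.

A \emph{violation} consists of such a $D$, a set $W\subset\Box\cap M$ with $w=\#W\geq2$, and non-zero functions $s_u\in L(D+A_u)$, $u\in W$, without a common zero in $\CP$, such that $\sum s_u\chi^u$ has more than $N\deg D$ zeros in $\CP\times\TT$.

Fix $D$ and $W$. The values of a violation form a tuple $(v_P)\in(V_W\setminus\{0\})^\CP$ with $\sum_P\zeta(v_P)>\deg D$. By lemma \ref{lem:moment}, the number of such tuples is at most
$$q^{-w\deg D}\Bigl(\sum_{v\neq0}q^{w\zeta(v)}\Bigr)^l\leq\bigl(q^{l-\deg D}e^{\eta l}\bigr)^w.$$
By lemma \ref{lem:ray}, each tuple occurs with probability at most $(Jq^{\deg D+1-g-l})^w$. Put $x=aJq^{1-g}e^{\eta l}$. Condition \eqref{eq:cond} says that $l(\sqrt q+1)^{2g}x^2\leq1$; in particular $x\leq1$. So a violation exists with probability at most
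$$l(\sqrt q+1)^{2g}\sum_{w\geq2}\frac{x^w}{w!}\leq e-2<1.$$
Fix classes $A_u$ without a violation, and take $h^*$ from lemma \ref{lem:realize}. We may assume that $A_u=\lfloor h^*(u)\rfloor$.

Let $s\neq0$ be a section for $h^*+G$. We show that it has at most $Nb$ zeros. This is clear if only one $s_u$ is non-zero. Otherwise put $E=\sum_{P\in\CP}\min_u\ord_P(s_u)\,P$, so that $0\leq\deg E\leq b$. Choose a representative $D$ and $\phi\in K^*$ with $\divisor\phi=D-G+E$. The functions $s_u/\phi$ lie in $L(D+A_u)$ and have no common zero in $\CP$. Hence $s/\phi$ has at most $N\deg D=N(b-\deg E)$ zeros. Over the points of $\CP$ outside the support of $E$, the zeros of $s$ and of $s/\phi$ agree. The remaining fibres contain at most $N\deg E$ points.

Thus $s$ has at most $Nb<n$ zeros. In particular evaluation is injective, and the bound on $k$ follows from Riemann--Roch.
\end{proof}

\begin{cor}\label{cor:every}
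Let $q\geq16$ and $m\geq1$. There is a number $g_0$ such that the conclusion of theorem \ref{thm:every} holds for every curve of genus $g\geq g_0$, every $\CP$, and every $\Box$ whose toric code has relative distance at least $3/4$. If moreover $l\leq g\ln(\sqrt q-1)$, it holds for every $\Box\subset[0,q-2]^m$.
\end{cor}
\begin{proof}
The Drinfeld--Vl\u{a}du\c{t} bound \cite[Thm.~7.1.3]{Sti09} gives $l\leq(\sqrt q-1+o(1))g$. So the last term of \eqref{eq:cond} is $O(\log g)$. Take $\theta=1/2$ and put $y=\sqrt q$. It suffices to show that
$$\ln\frac{y^2}{y+1}-2\Bigl(1-\frac1y\Bigr)^2>0.$$
At $y=4$ the left side is $\ln3.2-1.125>0$, and for $y\geq4$ its derivative exceeds $1/y-4/y^2\geq0$. For the last statement take $\theta=1$, and use $\eta<1$ and $q/(\sqrt q+1)>\sqrt q-1$.
\end{proof}

For $m=1$, the first condition on $\Box$ says that its length is at most $(q-1)/4$.

\begin{rem}
Theorems \ref{thm:tvz} and \ref{thm:every} are sharp for every $b$. By lemma \ref{lem:upper}, we have $d=N(l-b)$ as soon as $G$ is chosen so that one $G_u$ is equivalent to a sum of $b$ distinct points of $\CP$.

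Some hypothesis on the genus is also needed. Let $Y=\PP^1$, and suppose that $\deg G_u=\deg G_{u'}=b<l$ with $u-u'$ primitive. Choose non-zero $s_u$ and $s_{u'}$ vanishing at the same $b$ points of $\CP$. Then $s_u\chi^u+s_{u'}\chi^{u'}$ has weight $N(l-b)(q-2)/(q-1)$, so \eqref{eq:goppa} fails.
\end{rem}

\subsection{The Gilbert--Varshamov Bound}
Let $H_q$ be the $q$-ary entropy function. The next proof follows Thommesen's method for concatenated codes \cite{Tho83}. It uses the weight estimate for balanced codes with which Fan and Lin treated random quasi-abelian codes \cite{FL13}. What is new is that the resulting code is a $T$-code over a prescribed curve.

\begin{thm}\label{thm:gv}
Let $Y$, $\CP$ and $\Box$ be arbitrary, let $0<\delta<1-1/q$, and let $\kappa$ be an integer with
$$2\leq\kappa\leq l\,(1-H_q(\delta))-\log_q(4aJ).$$
Then some divisorial polytope on $\Box$ gives a $T$-code with $k\geq a\kappa$ and $d>\delta n$.
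\end{thm}
\begin{proof}
Let $W\subset\Box\cap M$ have $w\geq1$ elements. We claim that at most $q^{wlH_q(\delta)}$ elements of $V_W^\CP$ have weight at most $\delta n$. Let $X$ be uniformly distributed on these elements, and let $p_i$ be the probability that its coordinate $i\in\CP\times\TT$ is non-zero. Take a set $I\subset\TT$ of $w$ points of rank $w$. For each $t\in\TT$, the coordinates in $\CP\times tI$ determine $X$. So the entropy of $X$ in base $q$ is at most $\sum_{i\in\CP\times tI}H_q(p_i)$. Averaging over $t$ and using the concavity of $H_q$ bounds it by $wlH_q(\delta)$, as claimed.

Choose ray classes $G_u$ of degree $g-1+\kappa$ independently and uniformly. Put $x=Jq^{\kappa-l+lH_q(\delta)}$, so that $ax\leq1/4$. By lemma \ref{lem:ray} with $c=0$, evaluation fails to be injective with probability at most $ax$. By the same lemma and the claim, a codeword of weight at most $\delta n$ whose non-zero components are indexed by $W$ exists with probability at most $x^w$. Since $ax+(1+x)^a-1<1$, some choice avoids all these events. It is realized by a divisorial polytope by lemma \ref{lem:realize}.
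\end{proof}

Take $\Box=[0,q-2]^m$ and any sequence of curves with $l\to\infty$ and $\log(g+1)=o(l)$. Such sequences exist over every finite field. We obtain $T$-codes with
$$d/n>\delta,\qquad k/n\geq1-H_q(\delta)-m/l-o(1).$$
This is the Gilbert--Varshamov bound if $m=o(l)$. It gives asymptotically good families with $m\sim cl$ for every $0<c<1$.

\subsection{Upper Bound on the Dimension of the Torus}
The order $m\asymp l$ cannot be exceeded. As in the proof that there are no good families of toric codes \cite{BMSSX}, the reason is that dense sets of weights contain cubes.

\begin{prop}\label{prop:dim}
Fix $q$ and $R>0$. In any sequence of $T$-codes with $k/n\geq R$ and $m/l\to\infty$, we have $d/n\to0$.
\end{prop}
\begin{proof}
At least $RN$ constituents are non-zero. Hence some word $c\neq0$ lies in $C_u$ for all $u$ in a set $S$ of density at least $Rq^{-l}$ in $\{0,\ldots,q-2\}^m$. Fix $r$, and split the $m$ coordinates into $r$ blocks of size at least $\lfloor m/r\rfloor$. In the $i$-th block, choose vectors $x_i^0,x_i^1$ independently and uniformly.

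By $r$ applications of the Cauchy--Schwarz inequality, all $2^r$ points $(x_1^{j_1},\ldots,x_r^{j_r})$ lie in $S$ with probability at least $(Rq^{-l})^{2^r}$. The probability that $x_i^0=x_i^1$ for some $i$ is at most $r(q-1)^{-\lfloor m/r\rfloor}$, which is smaller once $m/l$ is large. For a suitable choice, then,
$$c\otimes\prod_{i=1}^r\bigl(\chi^{x_i^0}-\chi^{x_i^1}\bigr)$$
is a non-zero codeword. The factors involve disjoint sets of variables, and each vanishes on a subgroup of index at most $q-1$. So $d/n\leq(1-1/(q-1))^r$ eventually, for every $r$.
\end{proof}

\section{Examples}\label{sec:examples}
\subsection{Comparison with the Estimate of Ilten and S\"u\ss}
Let $m=1$, and suppose that the right side of \eqref{eq:IS} is at least $\delta n>0$. Then $\lambda_0<l$, and $0\leq\nu(\lambda)\leq(q-1)(1-\delta l/(l-\lambda))$ for $0\leq\lambda\leq\lambda_0$. Since $\dim L(G_u)\leq\max(0,\deg G_u+1)$, we have $k\leq\sum_{\lambda=0}^{\lambda_0}(\nu(\lambda)+1)$. Comparing this sum with an integral gives
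\begin{equation}\label{eq:ceiling}
k/n\leq1-\delta+\delta\ln\delta+\frac1{q-1}+\frac1l,
\end{equation}
whatever the curve and the divisorial polytope. For $q=49$, $\delta=1/2$ and large $l$, this is less than $0.175$. Theorem \ref{thm:tvz} gives rate $1/3$ in the limit, for every $m$.

\subsection{Explicit Codes on Rational $T$-Varieties}
Let $q=q_0^2$, let $Y=\PP^1$ with coordinate $x$, and let $\CP=\FF_q$. Suppose that $2mq_0<b<q$. Choose $c_1,\ldots,c_m\in\FF_q\setminus\FF_{q_0}$ in distinct Galois orbits over $\FF_{q_0}$, and set
$$f_i=\frac{(x^{q_0}+x+c_i)^{q_0}}{x^{q_0}+x+c_i^{q_0}}.$$
On $\FF_q$ the function $x^{q_0}+x$ takes values in $\FF_{q_0}$, so $f_i=1$ on $\CP$. At a root of its denominator, $f_i$ has a simple pole and the other $f_j$ are units. Thus $f$ is a Kummer system.

For the lattice points $u$ of $\Box=[0,q-2]^m$ put $G_u=b\cdot\infty+\lfloor\divisor(f^u)/(q-1)\rfloor$, and let $h^*$ be the coefficientwise concave envelope of $u\mapsto G_u$. It is bounded above by the affine function $b\cdot\infty+\sum u_i\divisor(f_i)/(q-1)$. Hence $\lfloor h^*(u)\rfloor=G_u$ and $\lambda_f\leq b$.

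The zeros and poles of the $f_i$ form a set of degree $2mq_0+1$. So $\deg G_u\geq b-2mq_0>0$, and $h^*$ is a divisorial polytope. At each point $Q$, the fractional part of $\ord_Q(f^u)/(q-1)$ is uniformly distributed on a finite subgroup of $\QQ/\ZZ$, and so has mean less than $1/2$. Theorem \ref{thm:bound} and lemma \ref{lem:upper}, applied to $G_0=b\cdot\infty$, now give
$$n=q(q-1)^m,\qquad k\geq(q-1)^m(b-m\sqrt q),\qquad d=(q-1)^m(q-b).$$
These codes are within $mn/\sqrt q$ of the Singleton bound.

For $q=256$, $m=1$ and $b=128$ we get a $[65280,\geq28560,32640]$ code on a rational surface, of rate at least $0.4375$. For this code, the right side of \eqref{eq:IS} is at most $256$. By \eqref{eq:ceiling}, the estimate \eqref{eq:IS} cannot certify distance $32640$ for any $T$-code of this length whose rate exceeds $0.162$.

\subsection{All Rational Points of a Ruled Surface}
In \cite{Han01,Lom03,BH25}, sections are evaluated at all $q+1$ rational points of a fibre. A non-split torus gives the Goppa bound in this setting too.

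\begin{prop}
Let $q$ be non-prime. There are ruled surfaces $X\to Y$ and sets $\CP$, with $l$ arbitrarily large and $g-1\leq\gamma_ql$, such that the following holds. For $0\leq j\leq q$ and $G$ prime to $\CP$ of degree $0<b<l$, evaluating the sections of $\CO_X(j)\otimes\CO_Y(G)$ at all rational points over $\CP$ gives a code with
$$n=(q+1)l,\qquad k\geq(j+1)(b+1-g),\qquad d\geq(q+1)(l-b).$$
\end{prop}
\begin{proof}
Let $H=\FF_{q^2}^*$ act on the two-dimensional $\FF_q$-space $V=\FF_{q^2}$, and take $\varpi:Y'\to Y$ from proposition \ref{prop:covers}. Then $(Y'\times V)/H$ is a vector bundle of rank two and degree zero on $Y$. Let $X$ be its bundle of lines. The sections in question are the $H$-invariant forms $s(y,v)$ of degree $j$ in $v$ with coefficients in $L(\varpi^*G)$. By Riemann--Roch, they form a space of dimension at least $(j+1)(b+1-g)$.

Let $s\neq0$, and fix $v_0\neq0$ in $V$. If $s(\cdot,v_0)$ were zero, then by invariance $s$ would vanish on all $q+1$ rational lines of $V$, which is impossible for $j\leq q$. So $s(\cdot,v_0)$ has at most $(q^2-1)b$ zeros in $\varpi^{-1}(\CP)$. The map $y\mapsto[y,v_0]$ from $\varpi^{-1}(\CP)$ to the rational points of $X$ over $\CP$ is onto and $(q-1)$-to-one. Hence $s$ vanishes at no more than $(q+1)b$ of these points.
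\end{proof}

If $q$ is a square, the Drinfeld--Vl\u{a}du\c{t} bound forces $\#Y(\FF_q)=(1+o(1))\,l$. Taking $j=q$, we conclude that codes obtained by evaluating a complete linear system at \emph{all} rational points of a ruled surface attain the Tsfasman--Vl\u{a}du\c{t}--Zink bound.

\end{document}
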